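\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\sS}{\mathscr S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CH}{{\langle\infty\rangle}}
\newcommand{\vocab}[1]{\textbf{#1}}

\begin{document}
\title[Commuting nonlinear differential operators]{A Burchnall--Chaundy--Ritt Theory for\\ Nonlinear Differential Operators}
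\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Burchnall--Chaundy theory of commuting linear differential operators and Ritt's theory of commuting rational functions treat two extreme cases of one problem: which operators $u\mapsto P(x,u,u',\dots,u^{(n)})$ commute under composition? We solve this problem for rational operators of all orders. Two commuting operators, one of them of positive order, are either (1) Darboux transforms of iterates of a single operator, up to a M\"obius symmetry, or (2) obtained from commuting linear operators, possibly inhomogeneous, by a M\"obius, power or Cole--Hopf substitution. So every pair outside the first class comes from a spectral curve. We also prove a linearization theorem for arbitrary analytic nonlinearities near a common fixed point. The proofs use fractional differential operators, which appear as the Fr\'echet derivatives of nonlocal functions.
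\end{abstract}

\maketitle

\section{Introduction}
\subsection{Commuting operators and commuting functions}
A nonlinear ordinary differential operator is a map $u\mapsto P[u]=P(x,u,u',\dots,u^{(n)})$. The equation
\begin{equation}\label{comm}
P\circ Q=Q\circ P
\end{equation}
is understood in two cases, whose study began in the early 1920s:
\begin{enumerate}
\item[(Thm1)] \emph{Linear operators.} Commuting linear operators of positive order satisfy the equation of an algebraic curve \cite{BC}. They are classified by sheaves on this curve together with some further data \cite{Kr1,Kr2,Mu}, and also by points of Sato's Grassmannian \cite{Sa}.
\item[(Thm2)] \emph{Operators of order zero.} Commuting rational functions of degree at least $2$ have a common iterate, or are conjugate to power maps, to Chebyshev polynomials up to sign, or to Latt\`es maps. This is due to Ritt \cite{Ri1}, after work of Julia and Fatou.
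\end{enumerate}
Casper, Horozov, Iliev and Yakimov \cite{CHIY} extended much of (Thm1) to fractional differential operators, which are quotients of linear ones. Their proof of algebraic dependence is a dimension count that uses no eigenfunctions. It is our starting point.

Nonlinear operators of positive order have been studied in several settings:
\begin{enumerate}
\item[(a)] They are the differential substitutions, such as those of Miura and Cole--Hopf, which connect integrable equations \cite{So,GYL}.
\item[(b)] A solution of \eqref{comm} is a pair of compatible differential-difference equations. The discrete Burgers equations \cite{LRB,LS} are the basic examples.
\item[(c)] Their decompositions are studied in differential algebra \cite{Ts,GZ}.
\end{enumerate}
To our knowledge, the solutions of \eqref{comm} have not been classified outside the cases (Thm1) and (Thm2). We obtain such a classification here, with no restriction on the orders or on the dependence on $x$.

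\textbf{Setting:} Coefficients lie in a differentially closed field $k$ of characteristic $0$, with derivation $\partial f=f'$ and field of constants $C$. Every differential field of characteristic $0$ embeds in such a field. If the given coefficients are meromorphic functions of $x$, then finitely many further elements of $k$ can be realized as meromorphic functions on a smaller domain \cite{Se}. We write $u_j=u^{(j)}$ and $k\langle u\rangle=k(u_0,u_1,\dots)$. A \vocab{rational operator} is an element of $k\langle u\rangle\setminus k$, and $P^{\circ j}$ denotes an iterate. M\"obius transformations have coefficients in $k$.

\subsection{The classification of commuting rational operators}
There are two constructions of solutions of \eqref{comm}. The first starts from an arbitrary rational operator $R$ and a M\"obius transformation $\mu$ commuting with it. We call a pair $(P,Q)$ \vocab{elementary} if, for some such $R$ and $\mu$,
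\begin{equation}\label{elem}
P\circ A=A\circ\mu^{\circ i}\circ R^{\circ b},\qquad
Q\circ A=A\circ\mu^{\circ j}\circ R^{\circ a},\qquad
B\circ A=R^{\circ N},
\end{equation}
where $A,B$ are rational operators, $i,j\in\bbz$ and $a,b,N\ge0$. In other words, $P$ and $Q$ are Darboux transforms of twisted iterates of $R$, by means of a right factor of another iterate. Such pairs commute. If $a,b>0$ and $\mu$ has finite order, they have a common iterate.

The second construction starts from commuting linear operators. For $0\ne L\in k[\partial]$ and $r\ge2$, define rational operators $L^{\langle r\rangle}$ and $L^\CH$ by
\[
L^{\langle r\rangle}[\psi^r]=(L\psi)^r,\qquad
L^\CH\Big[\frac{\psi'}{\psi}\Big]=\frac{(L\psi)'}{L\psi}.
\]
They describe the action of $L$ on functions modulo $r$-th roots of unity and modulo all constant factors. Both assignments preserve composition. Our main theorem says that there are no other constructions.
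\medskip

\noindent\textbf{Theorem A.}
\emph{Let $\sS$ be a commutative semigroup of rational operators. Suppose that it contains a pair $(P,Q)$ which is not elementary, with $P$ of positive order. After conjugating $\sS$ by a M\"obius transformation, there are pairwise commuting linear operators $L_T\in k[\partial]$, $T\in\sS$, such that one of the following holds:}
\begin{enumerate}
\item[(i)] \emph{$T[u]=L_Tu+f_T$ with $f_T\in k$, for all $T\in\sS$;}
\item[(ii)] \emph{there is $r\ge2$ such that $T=L_T^{\langle r\rangle}$ for all $T\in\sS$;}
\item[(iii)] \emph{$T=L_T^\CH$ for all $T\in\sS$.}
\end{enumerate}
\medskip

Conversely, commuting $L_T$ always give commuting operators in (ii) and (iii). In (i) they do so exactly when $(L_T-1)f_{T'}=(L_{T'}-1)f_T$ for all $T,T'$. Thus the semigroups in Theorem A are governed by the spectral curves and the Krichever correspondence of (Thm1). Chebyshev and Latt\`es maps have no counterparts of positive order in this list.
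\medskip

\noindent\textbf{Corollary B.}
\emph{Two commuting differential polynomials not in $k$, one of them of positive order, either form an elementary pair or both have degree one.}

\subsection{Analytic operators}
The linearization does not depend on rationality. In the analytic case we assume a common fixed point, so that all compositions are defined.
\medskip

\noindent\textbf{Theorem C.}
\emph{Let $P(x,u_0,\dots,u_n)$ and $Q(x,u_0,\dots,u_m)$, $n\ge1$, be holomorphic germs at the origin which commute and satisfy $P[0]=Q[0]=0$. Assume that $P_{u_n}$ and $Q_{u_m}$ are nonzero at the origin. Let $L_1,L_2$ be the linear parts of $P,Q$ at $u=0$, and assume that $L_1^m$ is not a constant multiple of $L_2^n$.}

\emph{Then there is a holomorphic germ $h(x,u)$, with $h(x,0)=0$ and $h_u(x,0)\not\equiv0$, such that either}
\[
h\circ P=L_1\circ h,\qquad h\circ Q=L_2\circ h,
\]
\emph{or}
\[
h\circ P=M_1^\CH\circ h,\qquad h\circ Q=M_2^\CH\circ h
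\]
\emph{for commuting linear operators $M_1,M_2$ with meromorphic coefficients.}
\medskip

No nonresonance or small divisor condition is required. All of our results concern one unknown function and a fixed independent variable. We do not treat systems or implicit B\"acklund transformations.

\subsection{The method}
We regard $P$ and $Q$ as endomorphisms of a differential field and invert them. The dimension count of \cite{CHIY} gives a linear relation among the differentials of the functions $P^{\circ i}\circ Q^{\circ j}$. Its Newton polygon shows that either the pair is elementary, or some endomorphism of positive order lifts to arbitrarily large extensions (Sect.~\ref{s3}). In the second case we construct a large Lie algebra of point symmetries. A large abelian subalgebra of it provides the superposition principle (Sect.~\ref{s4}).

Several ideas have earlier sources. Lemma \ref{schur} is a nonlinear form of Schur's theorem on centralizers \cite{Sc}. The extensions in Sect.~\ref{s3} are analogous to Pakovich's primitive semiconjugacies of rational functions \cite{Pa}. The condition $d\omega\wedge\omega=0$ in Lemma \ref{flat} is the flatness criterion for underdetermined equations \cite{Ca,AMP}. The tower in Lemma \ref{hull} is modelled on Umemura's Galois hull \cite{Um}. Detecting linearity by point symmetries goes back to Lie, see also \cite{KB}.

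\section{Nonlocal functions and fractional differential operators}
\subsection{Differential forms}\label{s21}
We treat two cases together.
\begin{enumerate}
\item[(R)] $\cF=k\langle u\rangle$, and $\sS$ is a commutative semigroup of rational operators.
\item[(F)] $\cF=\bigcup_N\operatorname{Frac}k[[u_0,\dots,u_N]]$, and $\sS$ is a commutative semigroup of power series $T(u_0,\dots,u_t)$ with $T(0)=0$ and $T_{u_t}(0)\ne0$, where $t$ depends on $T$.
\end{enumerate}
The derivation extends to $\cF$ by $\partial u_j=u_{j+1}$. It acts on the forms $\Omega_\cF=\bigoplus_j\cF\,du_j=\cF[\partial]\,du$ and commutes with the $k$-linear differential $d$. We have $df=D_f\,du$, where $D_f=\sum_j f_{u_j}\partial^j$ is the Fr\'echet derivative.

Each $T\in\sS$ gives a field embedding $T^*:f\mapsto f\circ T$. It fixes $k$, extends to forms, and commutes with $\partial$ and $d$. Let $\cK$ and $\Omega_\cK$ be the direct limits of $\cF$ and $\Omega_\cF$ under these maps. The $T^*$ generate an abelian group $\Gamma$ of automorphisms of $\cK$, and $\cK$ is the directed union of the fields $\gamma\cF$, $\gamma\in\Gamma$.

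Let $\cU$ be a differential closure of $\cK$, and put $\cD=\cU[\partial]$. This is a principal ideal domain. Its skew field of fractions $\cU(\partial)\subset\cU((\partial^{-1}))$ consists of the fractional differential operators. A \vocab{lift} of $\gamma\in\Gamma$ is an extension of $\gamma$ to a differential automorphism of $\cU$. The following is proved in the appendix.

\begin{prop}\label{forms}
There are a torsion-free $\cD$-module $\Omega\supseteq\cU\otimes_\cK\Omega_\cK$ of rank one, and an extension of $d$ to a differential on $\bigwedge_\cU\Omega$ commuting with $\partial$, such that:
\begin{enumerate}
\item[(a)] the kernel of $d:\cU\to\Omega$ is $k$;
\item[(b)] every $\gamma\in\Gamma$ has a lift, and all lifts act on $\bigwedge_\cU\Omega$, commuting with $d$ and $\partial$.
\end{enumerate}
\end{prop}

Thus every $\eta\in\Omega$ equals $S\,du$ for a unique $S\in\cU(\partial)$. Put $\ord\eta=\ord S$, and $\ord f=\ord df$ for $f\in\cU$. The elements of order $-\infty$ in $\cU$ are those of $k$. With $\ord\gamma=\ord(\gamma u)$, every lift satisfies
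\begin{equation}\label{shift}
\ord(\gamma\eta)=\ord\eta+\ord\gamma .
\end{equation}
If $f'=0$, then $\partial\,df=0$ and so $f\in k$. Hence the constants of $\cU$ are $C$. A nonzero operator of order $e$ in $\cD$ therefore has a kernel of dimension $e$ over $C$. If its coefficients lie in $k$, so does its kernel.

\subsection{Exact lattices and their symmetries}
A \vocab{lattice} is a nonzero finitely generated $\cD$-submodule of $\Omega$. It is free of rank one. A submodule $\Lambda$ is \vocab{exact} if it is spanned by differentials, as is $\Lambda_u=\cD\,du$. For exact $\Lambda$ put
\[
\cE_\Lambda=\{f\in\cU:df\in\Lambda\},\qquad
\Lambda^\circ=\operatorname{span}_{\cE_\Lambda}d\cE_\Lambda .
\]
Then $\cE_\Lambda$ is a differential field. Recall Cartan's lemma: if the $1$-forms $\eta_i$ are linearly independent and $\sum\xi_i\wedge\eta_i=0$, then each $\xi_i$ lies in their span.

\begin{lem}\label{descent}
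If $\Lambda$ is exact, then $\Lambda=\cU\otimes_{\cE_\Lambda}\Lambda^\circ$. If $\Lambda$ is also a lattice, then $\Lambda^\circ=\cE_\Lambda[\partial]\,\omega$ for some $\omega$, which we call a \vocab{generator}. It satisfies $d\omega\in\bigwedge^2\Lambda$.
\end{lem}
\begin{proof}
Choose a $\cU$-basis of $\Lambda$ consisting of differentials $df_i$. If $df=\sum a_i\,df_i$, then $\sum da_i\wedge df_i=0$, so $a_i\in\cE_\Lambda$ by Cartan's lemma. Thus the $df_i$ form a basis of $\Lambda^\circ$. If $\Lambda$ is a lattice, it follows that $\Lambda^\circ$ is a finitely generated torsion-free $\cE_\Lambda[\partial]$-module of rank one, hence free. The last claim holds for every element of $\Lambda^\circ$.
\end{proof}

A \vocab{vector field} on an exact module $\Lambda$ is a $\cD$-linear map $X:\Lambda\to\cU$. We write $Xf=X(df)$, and call $X$ a \vocab{symmetry} if $X\cE_\Lambda\subseteq\cE_\Lambda$. The symmetries form a Lie algebra over $C$ under the commutator of derivations. On $\Lambda^\circ$ the bracket is given by
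\begin{equation}\label{bracket}
[X,Y](\eta)=X\big(Y(\eta)\big)-Y\big(X(\eta)\big)-d\eta(X,Y).
\end{equation}

\subsection{A nonlinear version of Schur's theorem}
A form which linearizes one automorphism of positive order linearizes all of $\Gamma$.

\begin{lem}\label{schur}
Let $\alpha$ be a lift of positive order. Suppose that $\alpha\theta=L\theta$, where $0\ne\theta\in\Omega$ and $L\in k[\partial]$. Then every lift $\gamma$ satisfies $\gamma\theta=L_\gamma\theta$ with $L_\gamma\in\cU(\partial)\cap k((\partial^{-1}))$.
\end{lem}
\begin{proof}
For $c\in\bbz$, let $\cP_c$ be the set of series $\sum_{j\ge0}s_j\partial^{r-j}$ with $r\in\bbz$, $s_0\ne0$ and $\ord s_j\le c+j$. The elements of $\cU$ of order at most $c$ form a field, and $\partial$ raises orders by one. So the product rule shows that $\cP_c$ is a group. The increasing union of these groups contains every nonzero differential operator, hence every nonzero fractional one. Their intersection is $k((\partial^{-1}))^\times$.

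For nonzero forms, write $\eta\sim_c\xi$ if $\eta=S\xi$ with $S\in\cP_c$. This is an equivalence relation, and any two forms are equivalent for large $c$. By \eqref{shift}, $\eta\sim_c\xi$ implies $\gamma\eta\sim_{c+\ord\gamma}\gamma\xi$.

Since $\alpha^{-N}\theta=L^{-N}\theta$, it follows that for any $\eta\ne0$ and any $c$ we have $\alpha^{-N}\eta\sim_c\theta$ for all large $N$. Now $\alpha$ and $\gamma$ commute on $\cK$. So for any $c$ and large $N$,
\[
\gamma\theta\sim_c\gamma\alpha^{-N}du=\alpha^{-N}\gamma\,du\sim_c\theta .\qedhere
\]
\end{proof}

\section{Extending Burchnall--Chaundy to nonlinear operators}\label{s3}
Fix $P,Q\in\sS$ of orders $n>0$ and $m\ge0$, and put $\sigma=P^*$, $\tau=Q^*$. We write $\bbz^2$ multiplicatively with basis $\sigma,\tau$, and let it act through $\Gamma$. Choose another basis $\rho,\epsilon$ with $\ord\rho>0$ and $\ord\epsilon=0$. The pair $(P,Q)$ is \vocab{bounded} if $\sum_{j\in\bbz}\epsilon^j\Lambda_u$ is a lattice. Here $\gamma\Lambda_u=\cD\,d(\gamma u)$ does not depend on the choice of a lift. Pairs with $m=0$ are bounded.

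\subsection{The Burchnall--Chaundy relation}
\begin{defn}
Let $\alpha$ be a lift. An \vocab{$\alpha$-extension} is a pair of exact lattices $\Lambda'\subseteq\Lambda$ such that
\[
du\in\Lambda',\qquad\alpha\Lambda'\subseteq\Lambda',\qquad\Lambda=\Lambda'+\alpha\Lambda .
\]
Its \vocab{degree} is the finite number $\dim_\cU\Lambda/\Lambda'$.
\end{defn}
Note that $\alpha$ acts surjectively, hence bijectively, on $\Lambda/\Lambda'$.

\begin{prop}\label{dichotomy}
If $(P,Q)$ is not bounded, then some lift $\alpha$ of positive order has $\alpha$-extensions of arbitrarily large degree.
\end{prop}
\begin{proof}
The $(N+1)^2$ forms $d(\sigma^i\tau^ju)$, $0\le i,j\le N$, lie in the span of $du_0,\dots,du_{N(n+m)}$. For large $N$ we get a relation $\sum_{s\in\Sigma}c_s\,d(su)=0$, where $\Sigma\subset\bbz^2$ is finite and nonempty and all $c_s\ne0$.

Call a lattice standard if it contains $du$ and is a finite sum of lattices $\gamma\Lambda_u$, $\gamma\in\bbz^2$. Translating the relation gives
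\begin{equation}\label{BC}
\Lambda\subseteq\sum_{s\in\Sigma\setminus\{s_0\}}s_0^{-1}s\,\Lambda
\qquad\text{for all standard $\Lambda$ and all $s_0\in\Sigma$.}
\end{equation}

Subdivide the cone spanned by $\sigma$ and $\epsilon$ by vectors $\alpha_0=\sigma,\alpha_1,\dots,\alpha_r=\epsilon$, so that consecutive vectors form bases of $\bbz^2$. We may include among the rays every ray of this cone which contains a nontrivial quotient of two elements of $\Sigma$. Then $\ord\alpha_i>0$ for $i<r$.

Suppose that $\alpha=\alpha_i$, $i<r$, maps a standard lattice $\Lambda$ into itself. This is true for $i=0$ and $\Lambda=\Lambda_u$. Put $\beta=\alpha_{i+1}$. By the choice of the rays, any quotient of two elements of $\Sigma$ is $\alpha^p\beta^{-q}$ with $pq\ge0$. So $\Sigma$ is totally ordered by the cone spanned by $\alpha$ and $\beta^{-1}$. Let $s_0$ be its least element. For some $J\ge1$, every $s_0^{-1}s$ in \eqref{BC} is $\alpha^p\beta^{-q}$ with $p\ge0$, $0\le q\le J$ and $(p,q)\ne(0,0)$.

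The standard lattices $\Lambda_j=\Lambda+\beta\Lambda+\dots+\beta^j\Lambda$ are $\alpha$-stable. Apply $\beta^j$ to \eqref{BC}, with $j\ge J$. The terms with $q\ge1$ lie in $\Lambda_{j-1}$, and those with $q=0$ lie in $\alpha\Lambda_j$. Thus $\Lambda_j=\Lambda_{j-1}+\alpha\Lambda_j$, and by induction $\Lambda_{J-1}\subseteq\Lambda_j$ is an $\alpha$-extension.

If the chain $(\Lambda_j)$ does not stabilize, we are done. If it does, then $\beta$ maps a standard lattice into itself and we continue with $i+1$. The process cannot reach $\alpha_r=\epsilon$. Indeed, $\epsilon\Lambda\subseteq\Lambda$ implies $\epsilon\Lambda=\Lambda$, since $\ord\epsilon=0$, and then the pair is bounded.
\end{proof}

\subsection{Bounded pairs}
We use two forms of L\"uroth's theorem. A differential field $\cE$ with $k\subsetneq\cE\subseteq k\langle u\rangle$ equals $k\langle v\rangle$ for some $v$ \cite{Ri2}. A finitely generated extension of $k$ of transcendence degree one which lies in a purely transcendental extension equals $k(w)$ for some $w$ \cite{Ig}.

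\begin{prop}\label{bounded}
In case (R), every bounded pair is elementary.
\end{prop}
\begin{proof}
Write $\sigma=\epsilon^i\rho^b$ and $\tau=\epsilon^j\rho^a$. Every $\gamma\in\bbz^2$ of nonnegative order is $\epsilon^l\rho^p\sigma^q$ with $0\le p<b$ and $q\ge0$. Hence the sum $\Lambda$ of the corresponding $\gamma\Lambda_u$ is a lattice, and $\epsilon\Lambda=\Lambda$.

Choose finitely many of these $\gamma u$ whose differentials generate $\Lambda$, including all $\rho^pu$ with $0\le p<b$. They lie in one translate of $\cF$, so they generate a differential field $k\langle v\rangle$. This field is $\sigma$-stable, because $\sigma\gamma u=P[\gamma u]$. Thus $\sigma v=S[v]$ for a rational operator $S$ of order $n$. Both $dv$ and $d(\epsilon^lv)$ generate $\Lambda$, so they are proportional. Therefore $\cN=k(\epsilon^lv:l\in\bbz)$ is algebraic over $k(v)$.

We claim that $\cN/k(v)$ is finite. Let $\cC$ be the algebraic closure of $k(v,\dots,v^{(n-1)})$. The derivatives of $\epsilon^lv$ of order at most $n$ lie in $\cC(v^{(n)})$, and $\sigma\epsilon^lv=S[\epsilon^lv]$. So $\sigma\cN\subseteq\cC(v^{(n)})$. As $\sigma v$ is transcendental over $\cC$ and $k$ is algebraically closed, $\sigma\cN$ and $\cC$ are linearly disjoint over $k$. Hence
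\[
[\cN:k(v)]=[\cC\cdot\sigma\cN:\cC(\sigma v)]\le[\cC(v^{(n)}):\cC(\sigma v)]<\infty .
\]

It follows that $\cN=k(w)$, and that $\epsilon w=\mu(w)$ for a M\"obius transformation $\mu$. The differential field $k\langle w\rangle$ is generated by all $\gamma u$ with $\gamma\in\bbz^2$ of nonnegative order. So $\rho w=R[w]$ and $u=A[w]$ for rational operators $R$ and $A$, and $R$ commutes with $\mu$. Applying $\sigma$ and $\tau$ to $u=A[w]$ gives the first two identities of \eqref{elem}. For large $M$ we have $(\sigma\tau)^Mw\in k\langle u\rangle$. This element is a M\"obius transform of $R^{\circ M(a+b)}[w]$, which gives the third identity.
\end{proof}

\section{The linear structure of an unbounded pair}\label{s4}
In \S\S\ref{s41}--\ref{s43}, $\alpha$ is a lift of order $\nu>0$.

\subsection{Flatness}\label{s41}
\begin{lem}\label{flat}
Let $\Lambda$ be an exact lattice with generator $\omega$. If $\alpha\Lambda\subseteq\Lambda$, then $d\omega\wedge\omega=0$.
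\end{lem}
\begin{proof}
Put $\omega_j=\partial^j\omega$ and write $d\omega=\sum_{i>j\ge0}a_{ij}\,\omega_i\wedge\omega_j$. Choose $N$ so large that $r=N\nu$ exceeds $i+j$ in every nonzero term. Then $\xi=\alpha^N\omega=\sum_{j\le r}l_j\omega_j$ with $l_r\ne0$, and
\[
d\xi=\sum_{j\le r}dl_j\wedge\omega_j+\sum_{j\le r}l_j\,\partial^jd\omega .
\]
The second sum involves only $\omega_p\wedge\omega_q$ with $p+q\le2r$. So $d\xi$ vanishes in $\bigwedge^2(\Omega/Z)$, where $Z$ is the span of $\omega_0,\dots,\omega_r$.

On the other hand, $d\xi=\sum\alpha^N(a_{ij})\,\partial^i\xi\wedge\partial^j\xi$. Here $\xi\in Z$, while $\partial\xi,\partial^2\xi,\dots$ are independent modulo $Z$. Hence $a_{ij}=0$ for $j\ge1$.
\end{proof}

\subsection{Galois extensions}
For an $\alpha$-extension $\Lambda'\subseteq\Lambda$, let $V(\Lambda/\Lambda')$ be the space of vector fields on $\Lambda$ which vanish on $\Lambda'$. If $\Lambda=\cD\omega$ and $\Lambda'=\cD H\omega$, then $X\mapsto X(\omega)$ identifies this space with $\ker H$. So its dimension over $C$ is the degree. Since $\alpha$ is bijective on $\Lambda/\Lambda'$, the rule
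\begin{equation}\label{twist}
X^\alpha(\alpha\eta)=\alpha\big(X(\eta)\big),\qquad\eta\in\Lambda,
\end{equation}
defines a linear automorphism $X\mapsto X^\alpha$ of $V(\Lambda/\Lambda')$. We call the extension \vocab{Galois} if $V(\Lambda/\Lambda')$ consists of symmetries.

\begin{lem}\label{hull}
If there is an $\alpha$-extension of degree $e$, then there is a Galois $\alpha$-extension of degree at least $e$.
\end{lem}
\begin{proof}
For an $\alpha$-extension $\Lambda_0\subseteq\Lambda$, let $\Lambda^+$ be the $\cU$-span of $\Lambda$ and of all $d(Xf)$ with $X\in V(\Lambda/\Lambda_0)$ and $f\in\cE_\Lambda$. It is generated over $\cD$ by a generator $\omega$ of $\Lambda$ and the forms $d(X(\omega))$, so it is an exact lattice.

We check that $\Lambda_0\subseteq\Lambda^+$ is an $\alpha$-extension. The identity $\alpha(Xf)=X^\alpha(\alpha f)$ gives $\alpha\Lambda^+\subseteq\Lambda^+$. By Lemma \ref{descent}, for $f\in\cE_\Lambda$ we can write $df\equiv\sum a_i\,d(\alpha f_i)$ modulo $\Lambda_0$, with $a_i,f_i\in\cE_\Lambda$. Then $X^\alpha f=\sum a_i\,\alpha(Xf_i)$, and the differential of this element lies in $\Lambda+\alpha\Lambda^+$. So $\Lambda^+=\Lambda+\alpha\Lambda^+=\Lambda_0+\alpha\Lambda^+$.

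Now let $\Lambda_0\subseteq\Lambda_1$ have degree $e$. For $r\ge1$ put $\Lambda_{r+1}=\Lambda_r^+$ and $\cE_r=\cE_{\Lambda_r}$. If $\Lambda_{r+1}=\Lambda_r$ for some $r\geq 1$, then $\Lambda_0\subseteq\Lambda_r$ is Galois. Otherwise the $\alpha$-extensions $\Lambda_1\subseteq\Lambda_r$ have unbounded degree, and we show that they are Galois.

Every vector field on $\Lambda_r$ extends to $\Lambda_\infty=\bigcup_j\Lambda_j$, since linear differential equations are solvable in $\cU$. A vector field $X$ on $\Lambda_\infty$ vanishing on $\Lambda_0$ maps each $\cE_r$ into $\cE_{r+1}$. Such vector fields are therefore symmetries, and they form a Lie algebra. Let $Y$ be one of them which vanishes on $\Lambda_1$. We prove $Y\cE_r\subseteq\cE_r$ by induction, the case $r=1$ being trivial. For $f\in\cE_r$,
\[
Y(Xf)=X(Yf)+[Y,X]f\in\cE_{r+1}.
\]
The forms $df$ and $d(Xf)$ span $\Lambda_{r+1}^\circ$ over $\cE_{r+1}$, by Lemma \ref{descent}. Hence $Y\cE_{r+1}\subseteq\cE_{r+1}$.
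\end{proof}

\subsection{The superposition principle}\label{s43}
\begin{prop}\label{linear}
Let $\Lambda'\subseteq\Lambda$ be a Galois $\alpha$-extension of degree at least $2\nu+4$. Then $\Lambda$ has a closed generator $\theta$ such that $\alpha\theta=L\theta$ with $L\in k[\partial]$.
\end{prop}
\begin{proof}
The space $\fg=V(\Lambda/\Lambda')$ is a Lie algebra. By \eqref{twist} and the equality $\Lambda=\Lambda'+\alpha\Lambda$, the map $X\mapsto X^\alpha$ preserves its bracket.

\emph{Step 1: a closed generator.} For $X\in\fg$, the Lie derivative $\cL_X=d\iota_X+\iota_Xd$ acts on $\Lambda^\circ$, commutes with $\partial$, and kills $du$. Let $\omega$ be any generator and write $du=H\omega$ with $H\in\cE_\Lambda[\partial]$. Then $H\cL_X\omega=-X(H)\,\omega$, where $X$ is applied to the coefficients of $H$. So $\ord\cL_X\omega\le\ord\omega$, which means that
\begin{equation}\label{point}
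\cL_X\omega\in\cU\omega .
\end{equation}
Fix $0\ne X_0\in\fg$ and take the generator $\theta=\omega/X_0(\omega)$. By Lemma \ref{flat}, $d\theta=\xi\wedge\theta$ with $\xi\in\Lambda$. Thus $\cL_{X_0}\theta=X_0(\xi)\theta-\xi$. Now \eqref{point} gives $\xi\in\cU\theta$, so $d\theta=0$.

\emph{Step 2: centralizers.} Identify $X\in\fg$ with the function $f=X(\theta)$. By \eqref{point}, $df=\cL_X\theta=\dot f\theta$ for some $\dot f\in\cU$. By \eqref{bracket}, the bracket becomes $[f,g]=f\dot g-g\dot f$. This expression is $k$-bilinear, and for $f\ne0$ it vanishes exactly when $g/f\in k$. So the centralizer of $f\ne0$ is $\fg\cap kf$.

Let $\fa$ be a centralizer of a nonzero element, of the largest possible dimension. A Borel subalgebra $\mathfrak b\subseteq\fg$ has dimension at least $\frac12\dim\fg$. By Lie's theorem it has a one-dimensional ideal, whose centralizer in $\mathfrak b$ has codimension at most one. Therefore $\dim\fa\ge\nu+1\ge2$.

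We claim that $\fa$ is unique. Suppose that $\fa_1$ is a different centralizer of the same dimension. Write $\fa=Ef$ and $\fa_1=E_1f_1$, where $E,E_1\subset k$ are $C$-subspaces containing $1$. Then $g=[f,f_1]\ne0$, and the centralizer of $g$ contains $EE_1g$. By maximality $EE_1\subseteq E$. So multiplication by any element of $E_1$ has an eigenvector in $E$. This gives $E_1=C$, a contradiction. In particular $\fa^\alpha=\fa$.

\emph{Step 3: linearity.} Choose $X_0$ in $\fa$. Then $E=\{X(\theta):X\in\fa\}$ is a subspace of $k$ of dimension at least $\nu+1$. Write $\alpha\theta=L\theta$, with $L\in\cD$ of order $\nu$. For $X\in\fa$, equation \eqref{twist} gives $L\big(X^\alpha(\theta)\big)=\alpha\big(X(\theta)\big)\in k$. So $LE\subseteq k$. The coefficients of $L$ thus solve a linear system over $k$ whose determinant is a nonzero Wronskian. Hence $L\in k[\partial]$.
\end{proof}

\subsection{The linearizing substitution}
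It remains to express $u$ through the linear variable. The next theorem shows that this takes at most one differentiation.

\begin{thm}\label{core}
Suppose that $\sS$ contains an unbounded pair $(P,Q)$. Fix a lift of each $T^*$, and denote it by $T^*$ again. There are a closed form $\theta\ne0$ and commuting operators $L_T\in k[\partial]$ such that $T^*\theta=L_T\theta$ for all $T\in\sS$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\theta\in\cU\,du$;
\item[(b)] $\theta=d\psi$, where $T^*\psi=L_T\psi$ for all $T$, and $0\neq d(\psi'/\psi)\in\cU\,du$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{dichotomy}, Lemma \ref{hull} and Proposition \ref{linear} give a closed form $\theta$ with $du=H\theta$, $H\in\cD$. By Lemma \ref{schur}, every lift $\gamma$ satisfies $\gamma\theta=L_\gamma\theta$ with $L_\gamma\in k((\partial^{-1}))$.

Write $H=\sum c_iH_i$, where $H_i\in k[\partial]$ and the $c_i\in\cU$ are linearly independent over $k$. Let $G$ be the greatest common right divisor of the $H_i$. Replacing $\theta$ by $G\theta$ preserves the properties above. So we may assume that $\sum k[\partial]H_i=k[\partial]$. Separating the coefficients of the $c_i$, or of the $\gamma(c_i)$, we obtain:
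\begin{enumerate}
\item[(1)] $k\cap\ker H=0$;
\item[(2)] if $S\in k((\partial^{-1}))$ and $\gamma(H)S\in\cD$ for some lift $\gamma$, then $S\in k[\partial]$.
\end{enumerate}

Applying $T^*$ to $du=H\theta$ gives
\begin{equation}\label{inter}
T^*(H)\,L_T=D_TH,
\end{equation}
so $L_T\in k[\partial]$ by (2). In the same way, a lift $g$ of the identity satisfies $g(H)L_g=H$, so $L_g\in k$. For $T_1,T_2\in\sS$ we have $T_1^*T_2^*=T_2^*T_1^*g$ for such a $g$. Hence $L_{T_2}L_{T_1}=L_gL_{T_1}L_{T_2}$. The leading coefficients show that $L_g=1$, so the $L_T$ commute.

Let $e=\ord H$ and $V=\ker H$. By \eqref{inter}, $L_T$ maps $V$ into $T^*V$. This map is bijective, by (1) and because $\ker L_T\subset k$. Put $\sigma=P^*$ and $L=L_P$. Then there is an automorphism $\phi\mapsto\bar\phi$ of $V$ with $\sigma\phi=L\bar\phi$. Writing $d\phi=S_\phi\theta$ with $S_\phi\in\cU(\partial)$, we get
\begin{equation}\label{Sphi}
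\sigma(S_\phi)\,L=L\,S_{\bar\phi}.
\end{equation}

We show that $S_\phi\in C$. First suppose that some coefficient of some $S_\phi$ is not in $k$. Let $\partial^p$ be the highest power at which this happens, and let $s_\phi$ be the coefficient of $\partial^p$ in $S_\phi$. The coefficients of $\partial^{p+n}$ in \eqref{Sphi} give $\sigma s_\phi-s_{\bar\phi}\in k$. So $\ord s_{\bar\phi}=\ord s_\phi+n$. This is impossible for a $\phi$ in the finite-dimensional space $V$ which maximizes $\ord s_\phi$. Hence $S_\phi\in k((\partial^{-1}))$.

Next write $H=\sum_{j\le e}h_j\partial^j$. Since $0=d(du)=\sum dh_j\wedge\partial^j\theta$, Cartan's lemma puts each $dh_j$ in the span of $\theta,\dots,\partial^e\theta$. Applying $d$ to $H\phi=0$ gives $HS_\phi\theta=-\sum\phi^{(j)}dh_j$. So $HS_\phi$ is a differential operator of order at most $e$, and (2) gives $S_\phi\in k$. The two highest coefficients in \eqref{Sphi} now give $S_{\bar\phi}=S_\phi$ and $S_\phi'=0$.

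The map $V\to C$, $\phi\mapsto S_\phi$, is injective by (1). So $e\le1$, and $e=0$ is case (a). If $e=1$, choose $\psi\in V$ with $d\psi=\theta$. Then $H=h_1(\partial-\psi'/\psi)$, so $du=h_1\psi\,d(\psi'/\psi)$. Finally, $L_T\psi$ is a constant multiple of $T^*\psi$, and applying $d$ shows that the constant is $1$.
\end{proof}

\section{The classification theorems}
Assume that $\sS$ contains an unbounded pair, and keep the notation of Theorem \ref{core}. Put $\vartheta=\theta$ in case (a). In case (b) put $y=\psi'/\psi$ and $\vartheta=dy$. In both cases $\vartheta=\varrho\,du$ is closed.

The formula $df=\sum\partial_j(f)\,du_j$ defines commuting derivations $\partial_j$ of $\cE=\cE_{\Lambda_u}$. The subfield $\cO=\{f:df\in\cU\,du\}$ contains $\varrho$ and is stable under $\partial_0$.

Fix $R\in\sS$ of order $\nu\ge2$, for instance $R=P\circ P$, and put $\alpha=R^*$. Let $l$ be the leading coefficient of $L_R$. In case (b), $Y=L_R\psi/\psi=ly^{(\nu-1)}+\cdots$ is a differential polynomial in $y$ of order $\nu-1$, and $\alpha y=y+Y'/Y$. The coefficient of $du_\nu$ in $\alpha\vartheta$ is
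\begin{equation}\label{top}
\alpha(\varrho)\,\partial_\nu R=a,\qquad\text{where $a=l\varrho$ in case (a) and $a=l\varrho/Y$ in case (b).}
\end{equation}
In both cases $a$ lies in the field $\cC=\{f\in\cE:\partial_\nu f=0\}$.

\subsection{Rational operators}
\begin{proof}[Proof of Theorem A]
By Proposition \ref{bounded} the pair $(P,Q)$ is unbounded, so the above applies.

\emph{Step 1: $u$ is a rational function of a primitive of $\vartheta$.} Put $t=au_\nu$ and $\delta=a^{-1}\partial_\nu$, so that $\delta t=1$. If $f\in\cO$ and $df=\dot f\vartheta$, then \eqref{top} gives $\delta(\alpha f)=\alpha\dot f$. Hence the field $\cN=\alpha\cO\cap\cC(t)$ is $\delta$-stable, and its field of $\delta$-constants is $k$. By the Wronskian criterion it is linearly disjoint from $\cC$ over $k$.

Since $R\in\cN\setminus\cC$, the extension $\cC(t)/\cC\cN$ is finite. The trace of $t$, divided by the degree, has $\delta$-derivative $1$. So it differs from $t$ by an element of $\cC$, and $t\in\cC\cN$.

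Write $t=p/q$ with $p,q\in\mathcal A\otimes_k\cN$, where $\mathcal A\subset\cC$ is a finitely generated $k$-algebra. Specialize at a $k$-point of $\mathcal A$ at which $q$ is nonzero. We obtain $t_0\in\cN$ with $\delta t_0=1$. Then $R\in\cC(t_0)\cap\cN=k(t_0)$. Thus $y=\alpha^{-1}t_0$ satisfies $dy=\vartheta$ and $u=F(y)$, for a rational function $F$ over $k$. In case (b) this $y$ differs from $\psi'/\psi$ by an element of $k$, so we may keep $y=\psi'/\psi$.

For every $T\in\sS$ we now have
\[
T\circ F=F\circ T_0,
\]
where $T_0[y]=L_Ty+f_T$ with $f_T\in k$ in case (a), and $T_0=L_T^\CH$ in case (b).

\emph{Step 2: the form of $F$.} Let $\tilde y\in\cU$ be any root of $F(\tilde y)=u$. Then $\tilde y\in\cO$, and $d\tilde y=\lambda\,dy$ with $0\ne\lambda\in\cO$. The elements $z=R_0[y]$ and $\tilde z=R_0[\tilde y]$ are polynomials of degree one in $u_\nu$ over $\cC$. So $\tilde z=\zeta z+c$ with $\zeta,c\in\cC$. Moreover $F(\tilde z)=R=F(z)$, and $z$ is transcendental over $\cC$. The affine maps preserving $F$ form a finite group, all of whose elements are defined over $k$. Hence $\zeta$ is a root of unity, $c\in k$, and $c=0$ if $\zeta=1$.

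In case (a), the coefficients of $u_\nu$ give $\lambda=\zeta$, so $\tilde y-\zeta y\in k$. Thus $k(y)/k(u)$ is a Galois extension whose group acts by affine maps. Such a group is cyclic and has a fixed point. After a translation of $y$ and a M\"obius transformation of $u$, we have $u=y^r$. If $r=1$ we obtain (i). If $r\ge2$, then $(L_Ty+f_T)^r=T[y^r]$ is unchanged when $y$ is multiplied by an $r$-th root of unity. This forces $f_T=0$, and we obtain (ii).

In case (b), the coefficients of $u_\nu$ give $Y[\tilde y]=\zeta^{-1}\lambda Y[y]$. The equation $\tilde z=\zeta z+c$ becomes
\[
\tilde y+\lambda'/\lambda-\zeta y-c=(\zeta-1)\,Y'/Y .
\]
The left side has order at most $1$, while $Y'/Y$ has order $\nu\ge2$. So $\zeta=1$, $c=0$ and $\lambda'/\lambda=y-\tilde y$. The right side of the last equation has order at most $0$, which forces $\lambda\in k$. Then $y-\tilde y\in k$, so $\lambda=1$ and $\tilde y=y$. Hence $F$ has degree one, and we obtain (iii).
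\end{proof}

\begin{proof}[Proof of Corollary B]
Let $P$ have order $n>0$, and suppose that the pair is not elementary. Then $P\circ\mu=\mu\circ P_0$, where $\mu$ is the M\"obius transformation of Theorem A and $P_0$ has one of the forms (i)--(iii). Both $P\circ\mu$ and $P_0$ are nonconstant polynomials in $u_n$. So $\mu$ is affine, and $P_0$ is a differential polynomial.

Let $l$ be the leading coefficient of $L_P$. In (ii), the coefficient of $u_n^r$ in $P_0$ is $(l/r)^ru^{1-r}$. In (iii), the coefficient of $u_n$ is $l$ divided by a nonconstant differential polynomial. Neither is a polynomial, so (i) holds.
\end{proof}

\subsection{Analytic operators}
\begin{proof}[Proof of Theorem C]
Let $k$ be a differential closure of the field of meromorphic germs in $x$, so that $C=\mathbb C$. We are in case (F), with $\sS$ generated by $P$ and $Q$. The operators $L_1$ and $L_2$ commute.

Suppose that the pair is bounded. Then there is $N$ such that
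\[
(\sigma\tau)^N\sigma^{mj}\Lambda_u\subseteq\tau^{nj}\Lambda_u\qquad\text{for all }j\ge0 .
\]
This says that one Fr\'echet derivative is right divisible by another. The leading coefficient of the divisor is an invertible power series, so we may set $u=0$. It follows that each $(L_1L_2)^N(L_1^mL_2^{-n})^j$ is a differential operator. These operators commute with $L_1$ and have order $N(n+m)$.

The leading coefficient of an operator commuting with $L_1$ is determined by its order, up to a constant. So these operators span a finite-dimensional space. Then $L_1^mL_2^{-n}$ is algebraic over $\mathbb C$, hence constant, contrary to the hypothesis. Thus the pair is unbounded, and $m>0$.

Put $\kappa=\partial_0\varrho/\varrho\in\cO$. Applying $\partial_\nu$ to \eqref{top} gives
\[
\alpha\kappa=-\partial_\nu^2R/(\partial_\nu R)^2 .
\]
This is a holomorphic germ whose differential is proportional to $dR$. Using $x,u_0,\dots,u_{\nu-1},R$ as coordinates, we find $\alpha\kappa=K(x,R)$ with $K$ holomorphic. So $\kappa=K(x,u)$. Let $h_0=u+O(u^2)$ be the holomorphic solution of $\partial_0^2h_0=K\,\partial_0h_0$. Then $\varrho/\partial_0h_0\in k$. We take $h_0$ as the new variable $u$. This keeps the linear parts and makes $\varrho\in k$.

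In case (a), $D_T=\varrho^{-1}L_T\varrho$ has coefficients in $k$. So $P$ and $Q$ are now linear, and we take $h=h_0$.

In case (b), $y=\varrho u+c$ with $c\in k$. Divide $\psi$ by a nonzero solution $\psi_0\in k$ of $\psi_0'=c\psi_0$, and conjugate the $L_T$ accordingly. Then $c=0$ and $\varrho\,T[u]=L_T^\CH[\varrho u]$.

It remains to show that $\varrho$ is holomorphic and that the coefficients of $L_T$ are meromorphic. Let $T\in\{P,Q\}$ have order $s$, and write $L_T=\sum_{j\le s}l_j\partial^j$. Then
\[
\frac1{\partial_sT}=\frac{L_T\psi}{l_s\psi}
=\frac{l_0}{l_s}+\sum_{j=1}^s\frac{l_j}{l_s}(\varrho u)^{(j-1)}+\text{terms of degree at least $2$}.
\]
The left side is an invertible holomorphic germ. The coefficient of $u_{s-1}$ shows that $\varrho$ is holomorphic. The other terms of degree at most one then show that all $l_j/l_s$ are meromorphic and that $l_0\ne0$. Finally, $T[0]=0$ gives $l_0'=0$. So all $l_j$ are meromorphic, and we take $h=\varrho h_0$.
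\end{proof}

\section{Examples}
\subsection{Operators of first order}
Let $0\ne c\in C$. The pair $P=u'$, $Q=u'-cu$ is not elementary. Indeed, $P^{\circ j}[u]$ and $Q^{\circ j}[u]$ generate $k\langle u\rangle$, which has transcendence degree $j$ over $k\langle P^{\circ j}[u]\rangle$. For an elementary pair of equal positive orders, \eqref{elem} bounds this degree by the order of $A$.

The corresponding pairs of type (ii), with $r=2$, and of type (iii) are
\[
\Big(\frac{(u')^2}{4u},\ \frac{(u'-2cu)^2}{4u}\Big),\qquad
\Big(u+\frac{u'}{u},\ u+\frac{u'}{u-c}\Big).
\]
The last pair satisfies $u(P-u)=(u-c)(Q-u)$, a discrete Burgers equation. The differential of this identity is a relation of the kind used in Proposition \ref{dichotomy}.

\subsection{An elliptic spectral curve}
The Lam\'e operators $\partial^2-2\wp$ and $\partial^3-3\wp\partial-\frac32\wp'$ commute. They give the commuting nonlinear operators $u+Y_2'/Y_2$ and $u+Y_3'/Y_3$, where
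\[
Y_2=u'+u^2-2\wp,\qquad Y_3=u''+3uu'+u^3-3\wp u-\tfrac32\wp' .
\]

\subsection{Elementary pairs}
The operators $u+(u')^2$ and $u+(u')^2+1$ commute and have no common iterate. By the proof of Corollary B, they are not M\"obius conjugate to any of the forms (i)--(iii). So the symmetry $\mu$ in \eqref{elem} cannot be omitted.

The classical pair $\partial^2-2x^{-2}$, $\partial^3-3x^{-2}\partial+3x^{-3}$ is elementary, with $R=\partial$, $A=\partial-x^{-1}$ and $B=\partial+x^{-1}$.

\section{Appendix: differential forms on a differential closure}
We use three standard properties of the differential closure $\cU$ of $\cK$ \cite{Ko}. It is unique up to isomorphism over $\cK$. It is differentially algebraic over $\cK$. Finally, each $a\in\cU$ is \emph{constrained}. This means that there is a differential polynomial $g$ over $\cK$, with $g(a)\ne0$, such that any $b$ which satisfies all differential equations of $a$ over $\cK$ and has $g(b)\ne0$ satisfies no others.

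\begin{proof}[Proof of Proposition \ref{forms}]
The derivation $\partial$ acts on the K\"ahler differentials $\Omega^1_{\cU/k}$ by $\partial(f\,dg)=f'dg+f\,dg'$. It commutes with the exterior derivative. Let $N_0\subseteq\Omega^1_{\cU/k}$ be the $\cU$-span of the kernel of $\Omega^1_{\cK/k}\to\Omega_\cK$. There is an exact sequence of $\cD$-modules
\[
0\to\cU\otimes_\cK\Omega_\cK\to\Omega^1_{\cU/k}/N_0\to\Omega^1_{\cU/\cK}\to0 .
\]
The first term is a directed union of free modules of rank one. The last is torsion, since $\cU/\cK$ is differentially algebraic. Define $\Omega=\Omega^1_{\cU/k}/N$, where $N/N_0$ is the torsion submodule of the middle term. Then $\Omega$ is torsion-free of rank one and contains $\cU\otimes\Omega_\cK$.

The module $\bigwedge^2\Omega$ is also torsion-free. Indeed, each element lies in some $\bigwedge^2\cD\omega$. Identify $\partial^i\omega\wedge\partial^j\omega$ with $s^it^j-s^jt^i$. Then $\partial$ acts on the terms of highest degree as multiplication by $s+t$.

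The exterior derivative induces a $\cD$-linear map $N\to\bigwedge^2\Omega$ which vanishes on $N_0$. As $N/N_0$ is torsion, this map is zero. So $d$ descends to $\bigwedge\Omega$. Lifts exist by the uniqueness of $\cU$, and they preserve $N_0$ and $N$. This proves (b).

For (a), let $k_1\supseteq k$ be the kernel of $d$ on $\cU$. It is a differential field, and it is linearly disjoint from $\cK$ over $k$. Otherwise, take a shortest relation $\sum a_if_i=0$ with $a_i\in k_1$ independent over $k$, $f_i\in\cK$ and $f_1=1$. Then $\sum a_i\,df_i=0$ in $\cU\otimes\Omega_\cK$. Minimality gives $df_i=0$, so all $f_i\in k$, a contradiction.

Now let $a\in k_1$. By linear disjointness, its differential equations over $\cK$ are generated by those over $k$. Write its constraint as $g=\sum f_ig_i$, where the $f_i\in\cK$ are independent over $k$ and the $g_i$ have coefficients in $k$. Some $g_i(a)$ is nonzero. As $k$ is differentially closed, some $b\in k$ satisfies the equations of $a$ and has $g_i(b)\ne0$. Then $g(b)\ne0$, so $a$ and $b$ satisfy the same equations over $\cK$. Hence $a=b\in k$.
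\end{proof}

\end{document}
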